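\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=21.6 true cm, totalwidth=15.8 true cm]{geometry}
\usepackage{hyperref}

\title{An elementary proof of the finiteness theorems\\ for affine difference algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\s}{\sigma}
\newcommand{\ks}{$k$-$\s$}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\maketitle

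\begin{abstract}
Wibmer proved that, in a finitely generated difference Hopf algebra, difference Hopf ideals and difference Hopf subalgebras are finitely generated and the minimal prime difference ideals are finite in number. We give a short proof of all three statements, including the strong form of the first. It replaces a group by its field of rational invariants and compares degrees of field extensions. No structure theory of algebraic groups and no theorem of difference algebra is assumed.
\end{abstract}

\section*{Introduction}

An affine difference algebraic group is a matrix group cut out by polynomial equations in the entries and their transforms under an endomorphism $\s$. For instance, $\s(y)=y^2$ defines such a subgroup of the multiplicative group. This subgroup has a second description: it consists of those $y$ for which the substitution $x\mapsto xy$ preserves the rational function $\s(x)/x^2$. We use descriptions of the second kind to prove the basic finiteness theorem of the subject.

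Fix a field $k$ with an endomorphism $\s$. The characteristic is arbitrary and $\s$ need not be surjective. The coordinate rings of affine difference algebraic groups over $k$ are the finitely $\s$-generated \ks-Hopf algebras. They need not be reduced.

\begin{theoremA}[Wibmer \cite{Wib}]
In a finitely $\s$-generated \ks-Hopf algebra,
\begin{enumerate}
\item all $\s$-Hopf ideals are finitely $\s$-generated,
\item all \ks-Hopf subalgebras are finitely $\s$-generated,
\item the set of minimal prime $\s$-ideals is finite.
\end{enumerate}
\end{theoremA}

We obtain (i) in the strong form of \cite[Corollary 4.2]{Wib}: for large $i$, the equations of order at most $i$ of a difference algebraic subgroup are generated by the equations of order at most $i-1$ and their first transforms.

\medskip

The proof in \cite{Wib} uses a different tool for each part. For (i), the kernels of the projections between successive Zariski closures are shown to stabilize, by a base change to the inversive closure of $k$, and the theory of faithfully flat quotient maps of group schemes finishes the argument. Part (ii) is a quick consequence of (i) and Takeuchi's correspondence between Hopf subalgebras and normal Hopf ideals \cite{Tak}. For (iii), one uses (ii) to construct the group of connected components and applies the Ritt--Raudenbush basis theorem \cite{RR} to it. McGrath \cite{McG} extended (i) and (ii) to several commuting endomorphisms by an induction on the same kernels, and Phung \cite{Phu} proved an analog of (i) for algebraic group shifts. Recently Li and Wang \cite{LW} proved Hrushovski's conjecture on radical well-mixed difference ideals, which yields (iii) for every finitely $\s$-generated \ks-algebra. That deeper result uses the Ritt--Raudenbush theorem, generic freeness and descent from the inversive closure.

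The proof below needs none of these tools. In all three parts the finiteness comes from one observation: if $z$ has degree $d$ over a field $M$, then $\s(z)$ has degree at most $d$ over $\s(M)$. This shows that intermediate fields of a finitely generated difference field extension are finitely generated. A single lemma of linear algebra turns this fact into both (i) and (ii). Part (iii) follows from the same observation by compactness, independently of (i) and (ii). The textbook facts that we assume are listed in Section~\ref{sec: prelim}. The argument also covers several commuting endomorphisms, with no induction on their number (Remark~\ref{rem: partial}).

\medskip

The individual ideas are classical, and our contribution is to reduce Theorem A to them. The finite generation of intermediate difference fields is due to Cohn \cite{Coh55}, and to Evanovich \cite{Eva} for several endomorphisms. We prove a form of it that keeps track of orders, using degrees like those that define Cohn's limit degree \cite{Coh56}. The characterization of an algebraic group by its invariants goes back to Chevalley and Kolchin \cite{CK}. The minimal relation argument in Lemma~\ref{lemma: key} is the usual one from Picard--Vessiot theory, where difference algebraic subgroups are also matched with intermediate fields (\cite{DHW}, \cite{OW}). Finite generation of a field of differential invariants is used in a similar way for Lie pseudogroups (see \cite[Section 2.1.3]{ABC}). For connected algebraic groups, Sullivan \cite{Sul} derived the finite generation of the invariants of a normal subgroup from that of their field of fractions. Proposition~\ref{prop: Ritt} is the decomposition theorem of Ritt, Doob and Raudenbush (\cite{RD}, \cite{RR}), which we reprove by combining Ritt's reduction process with compactness. Lemma~\ref{lemma: least prime} is also known (\cite[Tag 047M]{Stacks}, \cite[Lemma 6.7]{Wib}).

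\medskip

The article is organized as follows. Section~\ref{sec: prelim} fixes the terminology. Section~\ref{sec: fields} treats difference fields, and Section~\ref{sec: invariants} contains the lemma on rational invariants. Parts (i) and (ii) of Theorem A are proved in Section~\ref{sec: finiteness}, and part (iii) in Section~\ref{sec: primes}.

\section{Preliminaries} \label{sec: prelim}

Rings and Hopf algebras are commutative, $0\in\nn$, and unadorned tensor products are over $k$. Apart from elementary field theory, Hilbert's basis theorem and Tychonoff's theorem, we use four standard facts.
\begin{itemize}
\item A subset of $\nn^m$ has only finitely many minimal elements for the componentwise order (Dickson's lemma).
\item If $R\to R'$ is flat and $\p\subseteq\q$ are primes of $R$, then every prime of $R'$ over $\q$ contains a prime over $\p$ (going-down).
\item A tensor product of two integral domains over an algebraically closed field is an integral domain.
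\item A finite subset of a Hopf algebra $A$ lies in a finite dimensional subspace $V$ with $\Delta(V)\subseteq V\otimes A$ (\cite[Section 3.3]{Wat}).
\end{itemize}

\subsection{Difference algebra}

A \emph{\ks-algebra} is a $k$-algebra $R$ with a ring endomorphism $\s$ compatible with that of $k$. A \emph{$\s$-ideal} is an ideal $\ida$ with $\s(\ida)\subseteq\ida$. It is \emph{reflexive} if $\s^{-1}(\ida)=\ida$. A \emph{prime $\s$-ideal} is a $\s$-ideal that is prime, whether reflexive or not, and it is \emph{minimal} if it contains no other prime $\s$-ideal. A $\s$-ideal, a \ks-algebra or a $\s$-field extension of $k$ is \emph{finitely $\s$-generated} if it is generated, as an ideal, a $k$-algebra or a field extension respectively, by $F\cup\s(F)\cup\s^2(F)\cup\cdots$ for some finite set $F$.

A \emph{\ks-Hopf algebra} is a \ks-algebra and a Hopf algebra over $k$ whose comultiplication $\Delta$, counit $\varepsilon$ and antipode $S$ commute with $\s$. Here $\s$ acts on tensor products by $\s(a\otimes b)=\s(a)\otimes\s(b)$. Hopf ideals and Hopf subalgebras that are stable under $\s$ are called \emph{$\s$-Hopf ideals} and \emph{\ks-Hopf subalgebras}. Note that a Hopf subalgebra $\s$-generates a \ks-Hopf subalgebra.

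\subsection{Multiplicative matrices}

A square matrix $g=(g_{ab})$ over a Hopf algebra is \emph{multiplicative} if $\Delta(g_{ab})=\sum_c g_{ac}\otimes g_{cb}$ and $\varepsilon(g_{ab})=\delta_{ab}$. Such a matrix is invertible, with inverse $S(g)$.

\begin{lemma} \label{lemma: matrix}
Every finite subset of a Hopf algebra lies in a Hopf subalgebra that is generated, as a $k$-algebra, by the entries of a multiplicative matrix.
\end{lemma}
\begin{proof}
Take $V$ as in the last fact above, choose a basis $(v_a)$ and write $\Delta(v_b)=\sum_a v_a\otimes g_{ab}$. By the coalgebra axioms, $g$ is multiplicative and $v_b=\sum_a\varepsilon(v_a)g_{ab}$. The block diagonal matrix with blocks $g$ and $(g^{-1})^{\operatorname{T}}$ is multiplicative as well, and its set of entries is stable under $S$.
\end{proof}

\section{Degrees and intermediate difference fields} \label{sec: fields}

No groups occur in this section. Let $K$ be a $\s$-field extension of $k$ that is $\s$-generated by $z_1,\ldots,z_r$, and continue this sequence by $z_{j+r}=\s(z_j)$. For a field $M$ between $k$ and $K$ put
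$$d(M,j)=[M(z_1,\ldots,z_j):M(z_1,\ldots,z_{j-1})]\in\nn\cup\{\infty\}.$$

\begin{lemma} \label{lemma: degrees}
Let $M$ and $N$ be fields between $k$ and $K$.
\begin{enumerate}
\item If $c\geq 0$ and $\s^c(M)\subseteq N$, then $d(N,j+cr)\leq d(M,j)$.
\item If $M\subseteq N\subseteq M(z_1,\ldots,z_m)$ and $d(M,j)\leq d(N,j)$ for all $j\leq m$, then $M=N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply $\s^c$ to the minimal polynomial of $z_j$, if there is one.

For (ii), put $M_j=M(z_1,\ldots,z_j)$ and $N_j=N(z_1,\ldots,z_j)$. We have $M_m=N_m$, and we show that $M_j=N_j$ implies $M_{j-1}=N_{j-1}$. If $d(N,j)$ is finite, this is the tower law. Otherwise $z_j$ is transcendental over $N_{j-1}$. An element of $N_{j-1}\smallsetminus M_{j-1}$ would be a non-constant rational function of $z_j$ over $M_{j-1}$, and would therefore make $z_j$ algebraic over $N_{j-1}$.
\end{proof}

\begin{prop} \label{prop: fields}
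Let $L$ be a field between $k$ and $K$ with $\s(L)\subseteq L$, and put $L_i=L\cap k(z_1,\ldots,z_{(i+1)r})$. For $i\gg0$, the field $L_i$ is the compositum of $L_{i-1}$ and $\s(L_{i-1})$. Moreover, $L$ is a finitely $\s$-generated extension of $k$.
\end{prop}
\begin{proof}
For $1\leq s\leq r$ consider the set
$$E_s=\{(a,b,e)\in\nn^3 \mid e=d(L_{a+b},s+ar)\}.$$
By Dickson's lemma, every sufficiently large $i\geq 1$ exceeds $a+b$ for all minimal elements $(a,b,e)$ of all the $E_s$. Fix such an $i$, and let $M\subseteq L_i$ be the compositum of $L_{i-1}$ and $\s(L_{i-1})$. By Lemma~\ref{lemma: degrees}(ii), it suffices to show that $d(M,j)\leq e$ whenever $j\leq(i+1)r$ and $e=d(L_i,j)$ is finite.

Write $j=s+ar$ and $i=a+b$. The element $(a,b,e)$ of $E_s$ is not minimal, so $E_s$ contains some $(a',b',e')\leq(a,b,e)$ with $(a',b')\neq(a,b)$. The field $\s^{a-a'}(L_{a'+b'})$ lies in $L_{i-1}$ if $a'=a$, and in $\s(L_{i-1})$ if $a'<a$. In both cases it lies in $M$, and Lemma~\ref{lemma: degrees}(i) gives $d(M,j)\leq e'\leq e$.

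It follows that $L=\bigcup L_i$ is $\s$-generated by some $L_m$. As a subextension of a finitely generated field extension, $L_m/k$ is finitely generated.
\end{proof}

\section{Rational invariants} \label{sec: invariants}

We now show how the equations of a group, and the functions on it, are recovered from its rational invariants. The endomorphism $\s$ plays no role in this section.

Let $X=(X_t)_{t\in T}$ and $Y=(Y_t)_{t\in T}$ be families of $n\times n$ matrices of indeterminates, and put $K=k(X)$. Families of matrices are multiplied and inverted componentwise. For a $k$-algebra $R$, write $R(X)$ for the total ring of fractions of $R[X]=k[X]\otimes R$. Nonzero elements of $k[X]$ are not zero divisors in $R[X]$, so $K\otimes R\subseteq R(X)$.

For $h\in\Gl_n(R)^T$, the substitution $X\mapsto Xh$ is an automorphism of $R[X]$, hence of $R(X)$. We denote it by $v\mapsto v^h$. Then $K^h=\{v\in K\mid v^h=v\}$ is a field between $k$ and $K$. For $p,q\in k[X]$ with $q\neq0$,
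\begin{equation} \label{eq: invariant}
p/q\in K^h\quad\Longleftrightarrow\quad p(Xh)q(X)-p(X)q(Xh)=0\ \text{ in } R[X].
\end{equation}

\begin{lemma} \label{lemma: key}
Let $A$ be a Hopf algebra, $g\in\Gl_n(A)^T$ a family of multiplicative matrices and $B\subseteq A$ a subspace with $\Delta(B)\subseteq A\otimes B$. For every $f\in k[Y]$ with $f(g)\in B$, there are finitely many $u_j,v_j\in K$ such that $v_j^g\in K\otimes B$ and
\begin{equation} \label{eq: key}
f(h)=\sum_j u_jv_j^h
\end{equation}
for every $k$-algebra $R$ and every $h\in\Gl_n(R)^T$ with $K^g\subseteq K^h$.

In particular, if $f(g)=0$ and $K^g\subseteq K^h$, then $f(h)=0$.
\end{lemma}
\begin{proof}
Put $V=\{f\in k[Y]\mid f(g)\in B\}$, and let $f\in V$. Substituting $g$ for $Y$ in the second factor of $f(gY)\in A\otimes k[Y]$ gives $\Delta(f(g))\in A\otimes B$. Hence $f(gY)\in A\otimes V$. Applying $S$ to the first factor, we find $f(g^{-1}Y)\in A\otimes V$.

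Let $W\subseteq K[Y]$ be the $K$-span of the polynomials $f(X^{-1}Y)$ with $f\in V$. For $e\in K[Y]$, define $e^g\in A(X)[Y]=A(X)\otimes_KK[Y]$ by acting on the coefficients. Since $f(X^{-1}Y)^g=f(g^{-1}X^{-1}Y)$, the previous paragraph shows that $e^g\in A(X)\otimes_KW$ for all $e\in W$.

Call $e\in W$ \emph{minimal} if one of its coefficients is $1$ and no nonzero element of $W$ involves only a proper subset of its monomials. By induction on the number of monomials, the minimal elements span $W$. For a minimal $e$, expand $e^g-e\in A(X)\otimes_KW$ along a $K$-basis of $A(X)$. Each component lies in $W$ and involves only monomials of $e$, but not the one with coefficient $1$. So all components vanish, that is, $e\in K^g[Y]$.

For $f\in V$ we can therefore write
$$f(X^{-1}Y)=\sum_j u_je_j(Y)\qquad\text{with } u_j\in K,\ e_j\in W\cap K^g[Y].$$
Put $v_j=e_j(X)\in K$. If $K^g\subseteq K^h$, then $v_j^h=e_j(Xh)$, and the substitution $Y=Xh$ gives \eqref{eq: key}. Also $v_j^g=e_j(Xg)$ lies in $K\otimes B$, by the definition of $W$.

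For the last assertion take $B=0$. Then $v_j^g=0$, and so $v_j=0$.
\end{proof}

\begin{ex}
Take a single $1\times1$ matrix $g$ and $A=k[g]/(g^m-1)$, where $m$ may be divisible by the characteristic. Then $K^g=k(X^m)$. For $f=Y^m-1$, the decomposition in the proof is $f(X^{-1}Y)=X^{-m}(Y^m-X^m)$. The conclusion is that $(Xh)^m=X^m$ forces $h^m=1$.
\end{ex}

\section{Finiteness theorems for Hopf ideals and Hopf subalgebras} \label{sec: finiteness}

Combining the last two sections, we prove (i) and (ii) of Theorem A. Let $A$ be a finitely $\s$-generated \ks-Hopf algebra. Let $A_0$ be any Hopf subalgebra that is finitely generated as a $k$-algebra and $\s$-generates $A$. By Lemma~\ref{lemma: matrix}, such an $A_0$ exists, and any such $A_0$ is generated by the entries of a multiplicative matrix $g_0\in\Gl_n(A_0)$. The matrices $g_t=\s^t(g_0)$ are multiplicative too. Put
$$g=(g_t)_{t\in\nn},\qquad A_i=k[A_0,\s(A_0),\ldots,\s^i(A_0)]=k[g_0,\ldots,g_i].$$
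Take $X=(X_t)_{t\in\nn}$, and extend $\s$ to $K=k(X)$ and to $A[X]\subseteq K\otimes A$ by $\s(X_t)=X_{t+1}$. Then $\s(p(Xg))=\s(p)(Xg)$ for all $p\in k[X]$. Section~\ref{sec: fields} applies to $K$, with the entries of $X_0$ as $z_1,\ldots,z_r$.

\begin{theo} \label{theo: ideals}
Let $\ida$ be a $\s$-Hopf ideal of $A$ and $\ida_i=\ida\cap A_i$. For $i\gg0$, the ideal $\ida_i$ of $A_i$ is generated by $\ida_{i-1}$ and $\s(\ida_{i-1})$. In particular, $\ida$ is finitely $\s$-generated.
\end{theo}
\begin{proof}
Let $\bar g$ be the reduction of $g$ modulo $\ida$ and $L=K^{\bar g}$. Applying $\s$ to the equation in \eqref{eq: invariant} shows that $\s(L)\subseteq L$. Put $L_i=L\cap k(X_0,\ldots,X_i)$, and let $i$ be large enough for Proposition~\ref{prop: fields}. Let $\idb\subseteq\ida_i$ be the ideal of $A_i$ generated by $\ida_{i-1}$ and $\s(\ida_{i-1})$, and let $h$ be the reduction of $(g_0,\ldots,g_i)$ modulo $\idb$.

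If $p/q\in L_{i-1}$, with $p,q\in k[X_0,\ldots,X_{i-1}]$, then the polynomial $p(Xg)q(X)-p(X)q(Xg)$ has its coefficients in $\ida_{i-1}$. So this polynomial and its image under $\s$ vanish modulo $\idb$. By \eqref{eq: invariant}, $h$ fixes $p/q$ and $\s(p/q)$. By Proposition~\ref{prop: fields}, it fixes every element of $L_i$.

An element of $\ida_i$ has the form $f(g_0,\ldots,g_i)$ with $f(\bar g_0,\ldots,\bar g_i)=0$. The last assertion of Lemma~\ref{lemma: key}, for the Hopf algebra $A/\ida$ and $T=\{0,\ldots,i\}$, gives $f(h)=0$. Thus $\ida_i=\idb$.

Consequently $\ida$ is $\s$-generated by some $\ida_m$, which is a finitely generated ideal of $A_m$ by Hilbert's basis theorem.
\end{proof}

When $A$ is the difference coordinate ring of an algebraic group $\mathcal{G}$ and $A_0=k[\mathcal{G}]$, this is the strong form of (i) stated in \cite[Corollary 4.2]{Wib}.

\begin{theo} \label{theo: subalgebras}
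Every \ks-Hopf subalgebra $B$ of $A$ is finitely $\s$-generated.
\end{theo}
\begin{proof}
Suppose that $v=p/q\in K$ satisfies $v^g\in K\otimes A$. Applying $\s$ and $\id\otimes\varepsilon$ to the equation $p(Xg)=v^g\,q(Xg)$ in $K\otimes A$, we obtain
\begin{equation} \label{eq: compatible}
\s(v)^g=\s(v^g)\qquad\text{and}\qquad v=(\id\otimes\varepsilon)(v^g).
\end{equation}
So for every \ks-subalgebra $C$ of $A$, the set $D_C=\{v\in K\mid v^g\in K\otimes C\}$ is a \ks-subalgebra of $K$. By Proposition~\ref{prop: fields}, the field of fractions of $D_B$ is $\s$-generated by a finite set $F$, which we may take inside $D_B$. By Lemma~\ref{lemma: matrix}, there is a finitely $\s$-generated \ks-Hopf subalgebra $C\subseteq B$ with $F\subseteq D_C$. Then $D_B$ and $D_C$ have the same field of fractions. We claim that $B=C$.

Let $b\in B$ and write $\Delta(b)=\sum_l b_l\otimes b_l'$ with $b_l,b_l'\in B$. By Lemma~\ref{lemma: key} with $h=g$, the $b_l$ are $K$-linear combinations of finitely many elements $v^g$ with $v\in D_B$. Choose $0\neq w\in D_C$ with $wv\in D_C$ for all these $v$. Then $w^gb_l\in K\otimes C$ for all $l$. Take a $k$-linear map $\lambda\colon K\to k$ with $\lambda(w)=1$, and put $c=(\lambda\otimes\id)(w^g)\in C$. Then $cb_l\in C$ for all $l$, and $\varepsilon(c)=1$ by \eqref{eq: compatible}.

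The Hopf algebra axioms give $b\otimes1=\sum_l\Delta(b_l)(1\otimes S(b_l'))$, which expresses $b(x)=b(xy\cdot y^{-1})$. Therefore
$$\Delta(c)(b\otimes 1)=\sum_l\Delta(cb_l)(1\otimes S(b_l')).$$
The left side lies in $B\otimes C$ and the right side in $C\otimes B$, so both lie in $C\otimes C$. The map $x\otimes y\mapsto xS(y)$ sends $C\otimes C$ into $C$, and it sends the left side to $\varepsilon(c)b=b$. Hence $b\in C$.
\end{proof}

\section{Minimal prime difference ideals} \label{sec: primes}

It remains to prove (iii) of Theorem A. The group structure enters only through the following lemma.

\begin{lemma} \label{lemma: least prime}
Let $\q$ be a prime ideal of a Hopf algebra $A$. Among the prime ideals contained in $\q$ there is a least one.
\end{lemma}
\begin{proof}
Since $\q$ contains a minimal prime, it suffices to show that $\p\cap\p'$ contains a prime whenever $\p,\p'\subseteq\q$ are primes. Let $\Omega$ be an algebraic closure of the field of fractions of $A/\q$, let $A'=A\otimes\Omega$, and let $\chi\colon A'\to\Omega$ be the natural map. By going-down, $\ker(\chi)$ contains primes $\mathfrak{P}$ and $\mathfrak{P}'$ over $\p$ and $\p'$.

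Regard $\chi$ as an $\Omega$-point of the group. The homomorphism $\phi\colon A'\to A'\otimes_\Omega A'$ dual to $(x,y)\mapsto x\chi^{-1}y$ satisfies $(\id\otimes\chi)\phi=(\chi\otimes\id)\phi=\id$. So the kernel of the induced map $A'\to A'/\mathfrak{P}\otimes_\Omega A'/\mathfrak{P}'$ lies in $\mathfrak{P}\cap\mathfrak{P}'$. This kernel is prime because the target is an integral domain, and its contraction to $A$ lies in $\p\cap\p'$.
\end{proof}

\begin{prop} \label{prop: Ritt}
A finitely $\s$-generated \ks-algebra $R$ has finitely many reflexive prime $\s$-ideals $\q_1,\ldots,\q_\ell$ such that every reflexive prime $\s$-ideal contains one of them.
\end{prop}
\begin{proof}
View the set $Z$ of reflexive prime $\s$-ideals as a subspace of $\{0,1\}^R$ with the product topology. Each of the conditions defining $Z$ involves finitely many elements of $R$, so $Z$ is closed and hence compact. It is therefore enough to find, for each $\q\in Z$, a neighborhood whose members all contain $\q$.

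Let $z_1,\ldots,z_r$ be $\s$-generators of $R$, and put $z_{j+r}=\s(z_j)$ and $R_j=k[z_1,\ldots,z_j]$. As $\q$ is reflexive, $\s$ extends to the field of fractions of $R/\q$. Let $d_j=d(k,j)$ be the degrees of the images of the $z_j$ in this field. Lemma~\ref{lemma: degrees}(i) gives $d_{j+r}\leq d_j$, so there is an $m$ with $d_{j+r}=d_j$ for $j>m$. Whenever $d_j$ is finite, clearing denominators in the minimal polynomial gives an element
$$f_j=s_jz_j^{d_j}+(\text{terms of lower degree in } z_j)\in\q$$
with coefficients in $R_{j-1}$ and $s_j\notin\q$. For $j>m$ we may take $f_{j+r}=\s(f_j)$ and $s_{j+r}=\s(s_j)$. Let $U$ be the set of $\q'\in Z$ that contain every $f_j$ and no $s_j$. Only the indices $j\leq m+r$ need to be tested, so $U$ is a neighborhood of $\q$.

Let $\q'\in U$. We prove $\q\cap R_j\subseteq\q'$ by induction on $j$, starting from $\q\cap k=0$. Let $a\in\q\cap R_j$. If $d_j$ is finite, division by $f_j$ gives
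$$s_j^Na\equiv\sum_{e<d_j}c_ez_j^e\pmod{f_j}$$
with $N\in\nn$ and $c_e\in R_{j-1}$. If $d_j=\infty$, the same holds with $s_j=1$ and $f_j=0$. The sum lies in $\q$, so all $c_e$ lie in $\q$ by the definition of $d_j$. By induction they lie in $\q'$. Thus $s_j^Na\in\q'$, and so $a\in\q'$.
\end{proof}

\begin{theo} \label{theo: primes}
A finitely $\s$-generated \ks-Hopf algebra has only finitely many minimal prime $\s$-ideals.
\end{theo}
\begin{proof}
Take $\q_1,\ldots,\q_\ell$ from Proposition~\ref{prop: Ritt}, and let $\p_j$ be the least prime in $\q_j$ (Lemma~\ref{lemma: least prime}). The prime $\s^{-1}(\p_j)$ lies in $\s^{-1}(\q_j)=\q_j$, so it contains $\p_j$. Thus $\p_j$ is a $\s$-ideal.

Let $\p$ be a minimal prime $\s$-ideal. The ascending union $\p^*=\bigcup_i\s^{-i}(\p)$ is a reflexive prime $\s$-ideal, so it contains some $\q_j$. Being a minimal prime, $\p_j$ is then the least prime in $\p^*$. Hence $\p_j\subseteq\p$, and so $\p=\p_j$.
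\end{proof}

Theorems~\ref{theo: ideals}, \ref{theo: subalgebras} and \ref{theo: primes} together give Theorem A.

\begin{rem} \label{rem: partial}
For commuting endomorphisms $\s_1,\ldots,\s_\nu$ only the indexing changes. List the transforms $\s^a(z_s)$, $a\in\nn^\nu$, in the lexicographic order of $(|a|,a,s)$. Each $\s_t$ preserves this order, so Lemma~\ref{lemma: degrees} still holds. In Proposition~\ref{prop: fields}, the sets $E_s$ lie in $\nn^{\nu+2}$, one writes $i=|a|+b$, and $L_i$ is the compositum of $L_{i-1}$ and all the $\s_t(L_{i-1})$. In Section~\ref{sec: finiteness}, the index sets are $\nn^\nu$ and $\{a\in\nn^\nu\mid |a|\leq i\}$. In Proposition~\ref{prop: Ritt}, Dickson's lemma shows that the pairs $(f_j,s_j)$ can be chosen as transforms of finitely many of them. In Theorem~\ref{theo: primes}, $\p^*$ is the directed union of the $(\s^a)^{-1}(\p)$. In particular, one recovers \cite[Theorem 7.4 and Corollary 7.6]{McG}.
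\end{rem}

\end{document}
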